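\documentclass{JHEP3}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\J}{{\cal J}}

\title{Pair production by photons in an arbitrary Chern-Simons background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{In a constant time-like Chern-Simons background $\eta$, a hard photon of one helicity decays into $e^+e^-$ at the rate $\alpha\eta/3$. We find the yield, at first order in $\alpha$, for a pseudoscalar background $\theta(t,{\bf x})$ of arbitrary shape and amplitude. It is an average over light rays, up to a remainder $O(\ln k/k)$ in the photon momentum $k$. At high energy the difference between the two helicities tends to $\frac{\alpha}{3}[\Delta\theta-2\sin(\Delta\theta/2)]$, where $\Delta\theta$ is the net change of $\theta$, whatever the profile and the fermion mass. Each yield grows as $\frac{4\alpha}{3\pi}\sin^2(\Delta\theta/4)\ln k$, and we give the constant term explicitly. We also derive a sharp upper bound in terms of the energy of the background. The thresholds of the constant background do not apply to heavy ion collisions or to cold axions.}
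\keywords{Space-Time Symmetries, Gamma and Cosmic Rays, Axions}

\begin{document}

\section{Introduction}

The rise of the cosmic-ray positron fraction \cite{pamela} prompted a search for sources that make leptons more readily than antiprotons. Andrianov, Espriu, Giacconi and Soldati \cite{aegs} proposed photon decay. A pseudoscalar condensate $\theta=\eta t$ adds a Chern-Simons term to QED \cite{cfj}. Photons of one helicity then decay into fermions of mass $m$ above the threshold $k=4m^2/\eta$, with a width that tends to $\alpha\eta/3$. The same work suggested this decay as a signal of parity breaking in heavy ion collisions.

A real condensate has a finite size and lifetime, and later work has relaxed the assumption of constant $\eta$ in part. Tuchin obtained the eikonal amplitude for $\eta$ varying along the beam, and the pair spectrum for two half-spaces \cite{t18}. Radiation from a charge at a jump of $\theta$ was studied in \cite{st}. The closest results to ours are in \cite{t25,t26}. They express the differential spectra for a spatially uniform $\eta(t)$ through the Fourier transform of the photon phase, and evaluate them for model profiles. The effect of a finite size of the medium is left open in \cite{t25}. For constant backgrounds, an axial chemical potential has also been included \cite{kt}.

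In this work $\theta$ depends on all four coordinates and need not be small. We reduce the yield to a functional of $\theta$ along light rays, with a controlled remainder, for leptonic and hadronic final states alike. We then evaluate this functional at high energy for every profile. For a lepton of unit charge and photon helicity $\pm$, the yields satisfy
\be
N_+-N_-\to\frac{\alpha}{3}\Big(\Delta\theta-2\sin\frac{\Delta\theta}{2}\Big),\qquad
N_\pm=\frac{4\alpha}{3\pi}\sin^2\frac{\Delta\theta}{4}\,\ln k+O(1).
\ee
The rate of \cite{aegs} accounts for the term linear in $\Delta\theta$. To our knowledge these two laws, the reduction in $3+1$ dimensions and the energy bounds below are new.

The functional has a counterpart in mesoscopic physics, where it counts the electrons and holes created by a voltage pulse. The logarithm for non-integer flux and the special role of Lorentzian pulses were found there by Levitov and collaborators \cite{levitov}. When $\Delta\theta$ is a multiple of $4\pi$, the identity behind our helicity law is the Fourier formula for a winding number \cite{brezis}.

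\section{Photons in a varying Chern-Simons background}

We start from
\be
{\cal L}=-\tfrac14F_{\mu\nu}F^{\mu\nu}-\theta(x)\,{\bf E}\cdot{\bf B}-e\,j^\mu A_\mu+{\cal L}_{\rm matter}.
\ee
Up to a total derivative, the second term is the Chern-Simons term with $\eta_\mu=\partial_\mu\theta$. For $\theta=\eta t$ it gives $\omega^2=k^2+\lambda\eta k$, where $\lambda=\pm1$ is the helicity. As in \cite{aegs}, $\theta$ is external and does not couple directly to matter. The photon mass is set to zero.

We assume that $\theta$ is smooth, that its derivatives of each order are bounded, and that it is constant at early and late times:
\be
\theta=\theta_{\rm in}\ \ (t\le-T),\qquad \theta=\theta_{\rm out}\ \ (t\ge T),\qquad \Delta\theta\equiv\theta_{\rm out}-\theta_{\rm in}.
\ee
A transient lump has $\Delta\theta=0$. A domain wall is covered by switching it on before the photon arrives and off after it has left. No symmetry is assumed.

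At $e=0$ the field equations are $\partial_\mu F^{\mu\nu}=\J^\nu$, with the conserved current
\be
\J^0=\nabla\theta\cdot{\bf B},\qquad \vec\J=-\dot\theta\,{\bf B}-\nabla\theta\times{\bf E}. \label{cur}
\ee
The mode function ${\cal A}_\mu$ of the incident photon is the complex solution which, for $t\le-T$, is the free helicity wave packet
\be
{\bf E}=\int\frac{d^3p}{(2\pi)^3}\sqrt{\frac{|{\bf p}|}{2}}\;\tilde f({\bf p}-k\hat{\bf z})\,{\bf e}_\lambda(\hat{\bf p})\,e^{-i|{\bf p}|t+i{\bf p}\cdot{\bf x}} . \label{in}
\ee
Here $\tilde f$ is smooth with compact support, $\int d^3x\,|f|^2=1$, and ${\bf e}_\lambda\equiv{\bf e}_\lambda(\hat{\bf z})=(\hat{\bf x}+i\lambda\hat{\bf y})/\sqrt2$. We keep $\theta$ and $f$ fixed and let $k$ be large.

The leading effect of $\theta$ is the familiar rotation of the polarization \cite{cfj,hs}. We need a bound on the corrections, which the method of Lax \cite{lax} provides. Write $({\bf E},{\bf B})=\sqrt{k/2}\,e^{-ik(t-z)}\,W$, where $W$ has six components. The evolution equations become
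\be
({\cal D}-ikM)W=0,\qquad {\cal D}=\partial_t-D_i\partial_i-V,\qquad M=1+D_3,
\ee
with $D_i({\bf E},{\bf B})=(\hat{\bf x}_i\times{\bf B},-\hat{\bf x}_i\times{\bf E})$ and $V({\bf E},{\bf B})=(\dot\theta\,{\bf B}+\nabla\theta\times{\bf E},0)$. The $D_i$ are constant symmetric matrices.

The kernel of $M$ is spanned by $w_\pm=({\bf e}_\pm,\mp i{\bf e}_\pm)$. Let $\Pi$ be the orthogonal projector onto it. Using $\hat{\bf z}\times{\bf e}_\lambda=-i\lambda{\bf e}_\lambda$ we find
\be
\Pi D_i\Pi=-\delta_{i3}\Pi,\qquad \Pi Vw_\lambda=-\tfrac{i}{2}\lambda\eta\,w_\lambda,\qquad \eta\equiv(\partial_t+\partial_z)\theta .
\ee
From now on $\eta$ denotes this derivative along the ray. It follows that
\be
W_0=f({\bf x}-\hat{\bf z}t)\,u_\lambda\,w_\lambda,\qquad u_\lambda=e^{-i\lambda(\theta-\theta_{\rm in})/2},
\ee
satisfies $MW_0=0$ and $\Pi{\cal D}W_0=0$. We can therefore solve $iMW_1={\cal D}W_0$ with $\Pi W_1=0$.

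The remainder $Z=W-W_0-W_1/k$ obeys $({\cal D}-ikM)Z=-{\cal D}W_1/k$. By (\ref{in}) it is $O(1/k)$ at $t=-T$. Since $ikM+D_i\partial_i$ is anti-Hermitian, its $L^2$ norm satisfies
\be
\frac{d}{dt}\|Z\|\le\|V\|_\infty\|Z\|+O(1/k).
\ee
Hence $\|Z\|=O(1/k)$ for $|t|\le T$. A spatial operator $x^a\partial^b$ commutes with $ikM$, and its commutator with ${\cal D}$ has lower order $|a|+|b|$. By induction, $\|x^a\partial^bZ\|=O(1/k)$ for all multi-indices $a,b$.

Inserting this solution in (\ref{cur}) gives
\be
\J^\mu=\sqrt{k/2}\;e^{-ik(t-z)}\,(I^\mu+r^\mu), \label{Jexp}
\ee
where both terms vanish for $|t|>T$, $\|x^a\partial^br\|=O(1/k)$ uniformly in $t$, and
\be
{\bf I}_\perp=-2f\,{\bf e}_\lambda\,(\partial_t+\partial_z)u_\lambda,\qquad I^0=I^3=-i\lambda f\,u_\lambda\,{\bf e}_\lambda\cdot\nabla\theta . \label{I}
\ee
The transverse gradient of $\theta$ enters only through $I^0=I^3$. It will cancel in the Minkowski square of the current.

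\section{Decay probabilities}

At first order in $\alpha$, matter enters through the spectral function of its current,
\be
e^2\sum_X(2\pi)^4\delta^{(4)}(q-p_X)\langle0|j^\mu|X\rangle\langle X|j^\nu|0\rangle=\frac{2\alpha}{3}R(s)\,(q^\mu q^\nu-s\,g^{\mu\nu}),\qquad s=q^2 .
\ee
The sum may run over any Lorentz-invariant class of states. For hadrons $R$ is the usual ratio measured in $e^+e^-$ annihilation. For a lepton of mass $m$,
\be
R=\tfrac12\beta(3-\beta^2),\qquad \beta=\sqrt{1-4m^2/s}\qquad(s\ge4m^2). \label{Rlep}
\ee
For now we assume only that $0\le R\le R_{\max}$, and that $R=0$ below some $s_0>0$.

A varying background creates particles even without an incident photon. We define the yield $N_\lambda$ as the excess due to the photon. Summing the squared amplitude over all states of the electromagnetic field leaves the correlator of $A$ in the initial state, and
\be
\langle1|A_\mu(x)A_\nu(y)|1\rangle-\langle0|A_\mu(x)A_\nu(y)|0\rangle={\cal A}^*_\mu(x){\cal A}_\nu(y)+{\cal A}_\mu(x){\cal A}^*_\nu(y).
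\ee
The two terms contribute the two signs of $\omega$ in the Fourier transform $\tilde{\cal A}(q)$, where $q=(\omega,{\bf p})$. On the support of $R$ we have $s\neq0$, so the field equation $(q^\mu q^\nu-s\,g^{\mu\nu})\tilde{\cal A}_\nu=\tilde\J^\mu$ can be used to eliminate ${\cal A}$. This gives
\be
N_\lambda=\frac{2\alpha}{3}\int\frac{d^4q}{(2\pi)^4}\,\frac{R(s)}{s}\,\big(-\tilde\J^*_\mu\tilde\J^\mu\big), \label{exact}
\ee
integrated over both signs of $\omega$. This formula is exact in $\theta$ and $k$. The integrand is non-negative because $\tilde\J$ is orthogonal to the time-like vector $q$.

We now take $k$ large. Label the rays by ${\bf x}={\bf y}+\hat{\bf z}t$, let a dot denote the derivative along a ray, and define
\be
v_\lambda(\Omega;{\bf y})=\int dt\,e^{i\Omega t}\,\dot u_\lambda,\qquad
h(\Omega,{\bf Q})=\int d^3y\,e^{-i{\bf Q}\cdot{\bf y}}f({\bf y})\,v_\lambda(\Omega;{\bf y}).
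\ee
The function $h$ is independent of $k$ and decreases rapidly with all its derivatives. Set ${\bf Q}={\bf p}-k\hat{\bf z}$ and $\Omega=\omega-p_3$. By (\ref{Jexp}) and (\ref{I}),
\be
N_\lambda=\frac{\alpha}{3}\int\frac{d^4q}{(2\pi)^4}\,\frac{kR(s)}{s}\,\big(4|h(\Omega,{\bf Q})|^2+\delta\big), \label{step1}
\ee
where $\delta$ collects the terms containing $\tilde r$.

One estimate controls all the errors. Use units with $T=1$, take $k>16$, and let $\Lambda=1+\max\{0,\ln(k/s_0)\}$. Call a function $F(\omega,{\bf p})\geq0$ \emph{admissible} if, for every $n$,
\be
\sup_\omega F+\int d\omega\,F\le C_n(1+|{\bf Q}|)^{-n},
\ee
with $C_n$ independent of $k$. For such a function,
\be
\int d^4q\,\frac{kR(s)}{s}\,F\le C\,R_{\max}\Lambda . \label{lemma}
\ee
To see this, fix ${\bf p}$. The range $s>k$ contributes at most $R_{\max}\int d\omega F$. In the range $s\le k$ we use $|d\omega|\le ds/2|{\bf p}|$ on each branch, which gives at most $(k/|{\bf p}|)R_{\max}\Lambda\sup F$. Finally, $\int d^3p\,(1+k/|{\bf p}|)(1+|{\bf Q}|)^{-4}$ is bounded uniformly in $k$, as one sees by splitting it at $|{\bf p}|=k/2$.

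The bounds on $r$, together with the Plancherel and Cauchy-Schwarz inequalities in $t$, show that $k|\delta|$ is admissible. So $\delta$ contributes $O(\Lambda/k)$.

Next we replace $|h(\Omega,{\bf Q})|^2$ by $(\omega/k)|h(s/2k,{\bf Q})|^2$ for $\omega>0$, and by zero for $\omega<0$. The kinematic relations are
\be
\omega=k+Q_3+\Omega,\qquad s=\Omega\,(2k+2Q_3+\Omega)-{\bf Q}_\perp^2 .
\ee
Let ${\cal R}$ be the region $|\Omega|,|{\bf Q}|\le\sqrt k$. Inside it, $\omega>0$ and
\be
\Big|\frac{s}{2k}-\Omega\Big|\le\frac{\Omega^2+{\bf Q}^2}{k}\le2,\qquad \Big|\frac{\omega}{k}-1\Big|\le\frac{|\Omega|+|{\bf Q}|}{k}.
\ee
By the mean value theorem, the change of the integrand in ${\cal R}$ is at most $1/k$ times an admissible function.

Outside ${\cal R}$, the function $k|h(\Omega,{\bf Q})|^2$ is admissible, so the old integrand contributes $O(\Lambda/k)$. For the new one we use $\omega\,d\omega=ds/2$. A point outside ${\cal R}$ with $s,\omega>0$ has either $|{\bf Q}|>\sqrt k$, or $|{\bf Q}|\le\sqrt k<\Omega$. In the second case $s/2k\ge\sqrt k/4$. The rapid decrease of $h$ makes both contributions $O(\Lambda/k)$.

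The variables $s$ and ${\bf Q}$ are now independent. Parseval's identity in ${\bf Q}$ gives our first result,
\begin{align}
N_\lambda&=\int d^3y\,|f({\bf y})|^2P_\lambda({\bf y})+O\big(\alpha R_{\max}\Lambda/k\big), \label{ray}\\
P_\lambda&=\frac{\alpha}{3\pi}\int_0^\infty\frac{d\Omega}{\Omega}\,R(2k\Omega)\,|v_\lambda(\Omega)|^2 . \label{P}
\end{align}
The constant in the remainder depends only on $\theta$ and $f$. In particular it does not depend on $m$, so (\ref{ray}) also covers the onset region $m^2\propto k$. We call $P_\lambda$ the ray yield.

The same argument gives the positron spectrum. Let $x$ be the positron's share of $q^0+q^3$. In the pair rest frame $x=(1+\beta\cos\vartheta)/2$, where $\vartheta$ is measured from the axis defined by the null vector $(1,0,0,-1)$. Weight the events by a bounded function of $x$. After the azimuthal integration, the components of $\tilde\J$ along and across this axis do not interfere.

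The squared longitudinal component is $s|\tilde\J^0+\tilde\J^3|^2/(q^0+q^3)^2$. In ${\cal R}$ we have $s/(q^0+q^3)^2\le\Omega/k$, so by (\ref{lemma}) it contributes $O(\Lambda/k)$. Outside ${\cal R}$ the whole yield is of that order. The transverse components give the angular distribution $\frac34\beta(1-\frac12\beta^2\sin^2\vartheta)\,d\cos\vartheta$. Hence (\ref{ray}) holds for the weighted yield, with $R$ replaced by the weighted integral of
\be
\frac{dR}{dx}=\frac32\Big[x^2+(1-x)^2+\frac{2m^2}{s}\Big],\qquad s\,x(1-x)\ge m^2 . \label{spec}
\ee
For spatially uniform $\theta$, eqs.~(\ref{P}) and (\ref{spec}) agree with eq.~(43) of \cite{t26} integrated over the transverse momentum.

We now evaluate the ray yield for an arbitrary profile. Write $u=u_+$, $\varphi=\Delta\theta/2$ and
\be
S(\Omega)=|v_+(\Omega)|^2=\int dt\,dt'\,\dot u(t)\,\dot u^*(t')\,e^{i\Omega(t-t')}.
\ee
Since $u_-=u^*$, we have $|v_-(\Omega)|^2=S(-\Omega)$. The two helicities thus sample the positive and the negative frequencies of one function.

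The function $u$ runs along the unit circle from $1$ to $e^{-i\varphi}$, and $\dot u\,u^*=-i\eta/2$. Using $\int_0^\infty d\Omega\,\sin(\Omega\tau)/\Omega=\frac\pi2\,{\rm sgn}\,\tau$, we obtain
\begin{align}
\int_0^\infty\frac{d\Omega}{\Omega}\,[S(\Omega)-S(-\Omega)]&=i\pi\int dt\,\dot u(t)\,\big[2u^*(t)-1-e^{i\varphi}\big]\nonumber\\
&=i\pi\big[-2i\varphi-(e^{-i\varphi}-1)(1+e^{i\varphi})\big]=2\pi(\varphi-\sin\varphi).
\end{align}
This is $4\pi$ times the signed area between the path of $u$ and its chord. It is the same on every ray. The integral converges absolutely, so if $R(s)\to R_\infty$ at large $s$, dominated convergence and (\ref{ray}) give the helicity law
\be
\boxed{\ \lim_{k\to\infty}(N_+-N_-)=\frac{\alpha R_\infty}{3}\Big(\Delta\theta-2\sin\frac{\Delta\theta}{2}\Big).\ } \label{law}
\ee
The limit does not depend on the profile, the wave packet or the masses. For a lepton $R_\infty=1$, and by (\ref{spec}) the difference is distributed as $\frac32[x^2+(1-x)^2]\,dx$. It is non-zero whenever $\Delta\theta\ne0$, even though $\eta$ vanishes at early and late times.

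For leptons we can find each yield separately, with an explicit error. Let $\eta$ vanish on the ray outside an interval of length $L$, and put $\Theta=\int dt\,|\eta|$. The mean distance between two independent points drawn from one distribution on this interval is at most $L/2$. Therefore
\be
\int dt\,dt'\,|\dot u(t)||\dot u(t')||t-t'|\le L\Theta^2/8 . \label{mom}
\ee
In the variable $\xi=s/4m^2$, the function (\ref{Rlep}) has the primitives
\be
\int R\,d\xi=\xi\beta^3,\qquad \int R\,\frac{d\xi}{\xi}=\frac{\beta^3}{3}-2\beta+\ln\frac{1+\beta}{1-\beta}.
\ee
They give $\int_0^\infty(1-R)\,d\xi=\frac32$ and $\int_1^\infty(R-1)\,d\xi/\xi=\ln4-\frac53$. Note also that $R\le1$.

By (\ref{mom}), $|S(\Omega)-S(-\Omega)|\le\Omega L\Theta^2/4$. Since $\int_0^\infty(1-R)\,d\Omega=3m^2/k$, the difference $P_+-P_-$ deviates from (\ref{law}) by at most $\alpha m^2L\Theta^2/4\pi k$.

The sum is
\be
P_++P_-=\frac{2\alpha}{3\pi}\int dt\,dt'\,\dot u(t)\,\dot u^*(t')\,G(z),\qquad z=\frac{2m^2|t-t'|}{k},
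\ee
with the kernel
\be
G(z)=\int_0^\infty\frac{d\xi}{\xi}R\cos z\xi=\ln\frac4z-\gamma_E-\frac53+\int_0^\infty\frac{d\xi}{\xi}(1-R)(1-\cos z\xi).
\ee
Here we used $\int_1^\infty d\xi\cos(z\xi)/\xi=-\gamma_E-\ln z+\int_0^1d\xi\,(1-\cos z\xi)/\xi$. The last integral in $G$ lies between $0$ and $3z/2$. By (\ref{mom}), it too contributes at most $\alpha m^2L\Theta^2/4\pi k$.

Combining the sum and the difference, and using $|\int\dot u\,dt|^2=4\sin^2(\Delta\theta/4)$, we arrive at
\be
\boxed{\begin{aligned}
P_\lambda={}&\frac{4\alpha}{3\pi}\sin^2\frac{\Delta\theta}{4}\Big[\ln\frac{2k}{m^2L}-\gamma_E-\frac53\Big]+\frac{\lambda\alpha}{6}\Big(\Delta\theta-2\sin\frac{\Delta\theta}{2}\Big)\\
&+\frac{\alpha}{12\pi}\int dt\,dt'\,\eta(t)\eta(t')\cos\frac{\theta(t)-\theta(t')}{2}\,\ln\frac{L}{|t-t'|}+\varepsilon,
\end{aligned}} \label{main}
\ee
where $|\varepsilon|\le\alpha m^2L\Theta^2/4\pi k$. The profile enters only through the double integral, which is independent of $k$, $m$ and $\lambda$.

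The logarithm has a simple meaning. The background turns the polarization by $\Delta\theta/2$. Virtual pairs that live longer than $L$ cannot follow, and are shaken off. The coefficient is accordingly $|e^{-i\varphi}-1|^2$ times the coefficient $\alpha/3\pi$ of vacuum polarization.

Since $N_-\ge0$, the right side of (\ref{law}) is a lower bound on $N_+$ at high energy. For leptons this bound is sharp when $\Delta\theta=4\pi l$, with $l$ a positive integer. To see this, take the Lorentzian pulses of \cite{levitov},
\be
\eta=\sum_{j=1}^l\frac{4\tau_j}{(t-t_j)^2+\tau_j^2},\qquad u=\prod_{j=1}^l\frac{t-t_j+i\tau_j}{t-t_j-i\tau_j},\qquad\tau_j>0 .
\ee
Then $u$ is analytic in the lower half-plane, so $S(\Omega)=0$ for $\Omega<0$, and $P_-=0$ at every $k$. Cutting off the tails of $\theta$ smoothly at $|t|\sim T$ changes $u$ by a function $\delta u$ with $\|\delta u\|^2=O(T^{-1})$ and $\|\delta\dot u\|^2=O(T^{-3})$. By Cauchy-Schwarz this leaves $P_-=O(T^{-2})$.

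Finally we derive upper bounds for leptons. Let $\theta=ga$, where $a$ is a canonically normalized field with a non-negative potential. For $\ell^\mu=(1,\hat{\bf z})$ we have $\eta^2=g^2T_{\mu\nu}\ell^\mu\ell^\nu$, so
\be
\int d\Omega\,S=\frac\pi2\,g^2{\cal E},\qquad {\cal E}=\int dt\,T_{\mu\nu}\ell^\mu\ell^\nu .
\ee
Thus ${\cal E}$ is the null energy of the background along the ray. From (\ref{Rlep}), $\int ds\,R/s^2=1/5m^2$ and $R/s\le c/4m^2$, where
\be
c=\max_{0\le b\le1}\,b\,(1+b/2)\sqrt{1-b}\simeq0.518 .
\ee
The maximum is at $b_*=(\sqrt{21}-1)/5$. Inserting these in (\ref{P}) gives a bound and a sum rule,
\be
P_++P_-\le\frac{c\,\alpha g^2k}{12m^2}\,{\cal E},\qquad \int_0^\infty\frac{dk}{k^2}\,(P_++P_-)=\frac{\alpha g^2}{15m^2}\,{\cal E}. \label{nec}
\ee
The constant in the bound cannot be improved. It is approached by a long region with $\eta=4m^2/b_*k$, for which $S$ concentrates at the maximum of $R/s$.

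A weaker bound needs no high-energy expansion. In (\ref{exact}) use $-\tilde\J^*_\mu\tilde\J^\mu\le\sum_i|\tilde\J^i|^2$. By (\ref{cur}), $|\vec\J|^2\le2g^2\rho\,(|{\bf E}|^2+|{\bf B}|^2)$, where $\rho$ is the energy density of $a$. Parseval's identity then gives
\be
N_\lambda\le\frac{c\,\alpha g^2k}{3m^2}\,\Sigma,\qquad \Sigma=\frac1k\int_{|t|<T}d^4x\,\rho\,(|{\bf E}|^2+|{\bf B}|^2). \label{col}
\ee
Since $|{\bf E}|^2+|{\bf B}|^2$ is the energy density of the photon, $\Sigma$ is the column density that the photon traverses.

\section{Physical scenarios}

Consider first a region of length $L$ with constant $\eta>0$, understood as a limit of smooth profiles. As $L\to\infty$ at fixed $k$, $S/L\to\frac\pi2\eta^2\delta(\Omega-\eta/2)$. Then (\ref{P}) gives $P_+/L\to\frac13\alpha\eta R(\eta k)$ and $P_-/L\to0$. This reproduces the threshold and the width of \cite{aegs}, and the finite-mass rate of \cite{t18,kt}.

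At finite $L$ the double integral in (\ref{main}) can be done by parts. With $\varphi=\eta L/2$,
\be
P_\lambda=\frac{2\alpha}{3\pi}\Big\{(1-\cos\varphi)\Big[\ln\frac{2k}{m^2L}-\gamma_E-\frac83\Big]+\varphi\,{\rm Si}\,\varphi+{\rm Cin}\,\varphi\Big\}+\frac{\lambda\alpha}{3}(\varphi-\sin\varphi)+\varepsilon, \label{slab}
\ee
where ${\rm Si}\,\varphi=\int_0^\varphi dt\,\sin t/t$ and ${\rm Cin}\,\varphi=\int_0^\varphi dt\,(1-\cos t)/t$. The term $\alpha\eta L/3$ dominates $P_+$ only if $\eta L\gg1$. In the opposite limit,
\be
P_\pm\simeq\frac{\alpha(\eta L)^2}{12\pi}\Big[\ln\frac{2k}{m^2L}-\gamma_E-\frac16\Big]. \label{small}
\ee

Heavy ion collisions lie in this second regime. Take the estimate $\eta\sim1$ keV of \cite{aegs} and $L=10$ fm, so that $\eta L\simeq5\times10^{-5}$. For $k=10$ GeV, eq.~(\ref{small}) gives about $7\times10^{-12}$ electron pairs for either helicity. The constant-background width would give $10^{-7}$ for one helicity and none for the other. The muon yield is about one fifth of the electron yield, although $4m_\mu^2/\eta$ is about 45 TeV. These numbers illustrate the model and omit other effects of the medium.

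The disappearance of the thresholds is general. If $\eta$ has bounded support and is not identically zero, $v_\lambda$ is a non-zero entire function of $\Omega$. Hence $P_\lambda>0$ for every $k$ and $m$. The ray yield still depends on these only through $k/m^2$, but for $\Theta\ll1$ its scale of onset is $k\sim m^2L$ in place of $4m^2/\eta$. If the condensate forms and then melts along the ray, so that $\Delta\theta=0$, eq.~(\ref{main}) shows that all lepton species and both helicities tend to the same yield.

Consider next a cold axion field, $\theta=\theta_0\sin m_at$, lasting for many periods. Here $u=\sum_nJ_n(\zeta)e^{-inm_at}$ with $\zeta=\theta_0/2$. For both helicities the ray yield per unit time is
\be
\Gamma=\frac{2\alpha m_a}{3}\sum_{n\ge1}nJ_n^2(\zeta)\,R(2nkm_a).
\ee
The Bessel recurrences give $\frac{d}{d\zeta}\sum_{n\ge1}nJ_n^2=\frac\zeta2(J_0^2+J_1^2)$. For leptons at large $k$ we therefore have
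\be
\Gamma\to\frac{\alpha m_a}{3}\big[\zeta^2(J_0^2+J_1^2)-\zeta J_0J_1\big].
\ee

Both limits of this formula can be checked. For $\theta_0\gg1$ it gives $\alpha m_a\theta_0/3\pi$, which is the time average of the rate $\frac{\alpha}{3}\max(\lambda\eta,0)$. For $\theta_0\ll1$ it gives $\alpha g^2n_a/12$, where $n_a$ is the axion number density. This agrees, by detailed balance, with the known cross section $\sigma(e^+e^-\to\gamma a)=\alpha g^2/24$ \cite{dolan}.

The cold axion background has $\theta_0\ll1$. The process then opens at $k=2m^2/m_a$, which is lower than the constant-background threshold by a factor $\theta_0/2$. Even so, it cannot supply the positron excess. Take $g=10^{-10}\,{\rm GeV}^{-1}$, $k=100$ GeV and a column density typical of the Galactic halo, $\Sigma=10^{23}\,{\rm GeV/cm^2}$. Then (\ref{col}) gives
\be
N_\lambda<2\times10^{-19}.
\ee
Ref.~\cite{aegs} reached a negative conclusion for relic axions from the threshold. The present bound holds for any axion mass and any configuration with this column density, including clumps, walls and rapidly varying condensates.

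\section{Conclusions}

We have extended the photon decay rate $\alpha\eta/3$ to pseudoscalar backgrounds of arbitrary shape and strength. The yield is given by the ray formula (\ref{ray}), with a remainder $O(\ln k/k)$. At high energy it takes the explicit form (\ref{main}). The helicity difference and the coefficient of $\ln k$ depend only on the net change of $\theta$, and the yield is bounded by the energy that the photon traverses.

The results hold at first order in $\alpha$, so they require $N_\lambda\ll1$. They do not include a photon mass or a direct coupling of the condensate to fermions. Within these limits, a constant width and sharp thresholds at $4m^2/\eta$ require $\theta$ to change by much more than one radian along the ray. Neither the heavy ion scenario nor the cold axion background meets this condition.

\end{document}
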